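\documentclass[DIV=14,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal-order isogeometric collocation for splines of even and odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every degree $p\ge3$ we give collocation points, one per unknown, at which isogeometric collocation with $C^{p-1}$ splines on uniform knots attains the Galerkin order $p+1$ in $L^2$. Montardini, Sangalli and Tamellini observed this order for odd $p$, and left open both its proof and the case of even $p$. We show that the order is decided by an orthogonality condition on the points. For even $p$ the condition is met by triples that are not made of Galerkin superconvergent points. The theory covers variable coefficients in up to three dimensions. It applies to every $p\ge3$ if the diffusion tensor is diagonal or nearly so, and to an arbitrary tensor if $p$ exceeds a bound that is logarithmic in its condition number. For Dirichlet problems the optimal orders hold when the boundary elements are treated by least squares. A square collocation system attains them exactly in one dimension, up to a factor $|\log h|^{1/2}$ in two, and in $L^2$ away from the boundary in three.
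\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification.} 65N35, 65N12, 65N15, 65D07

\noindent\textbf{Key Words.} isogeometric collocation, optimal convergence, orthogonality condition, superconvergence.

\section{Introduction}

Isogeometric collocation seeks a spline of degree $p$ and smoothness $C^{p-1}$ that satisfies a differential equation at as many points as there are unknowns \cite{Auricchio}. Its matrices are much cheaper to form than Galerkin matrices \cite{Schillinger}, but its accuracy depends on the points. Three choices are in common use for second-order problems. \textit{Greville points} give the $L^2$ order $p-1$ for odd $p$ and $p$ for even $p$ \cite{Auricchio}. \textit{Galerkin superconvergent points}, of which there are two per element, give order $p$ if every second one is kept \cite{Gomez}. If all of them are fitted by least squares, the order rises to $p+1$ for odd $p$ only \cite{Anitescu}. \textit{Clustered superconvergent points}, which are both points of every second element, give a square system and the optimal order $p+1$ for odd $p$ \cite{MST}.

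Montardini, Sangalli and Tamellini \cite{MST} left two problems open. Their rates are experimental, and they had no convergence proof. Moreover, every selection that they tried for even $p$ gave order $p$. A loss for even degrees is also reported in \cite{Kapl}, the placement of nodes has recently been revisited in \cite{Belardo}, and the superconvergent points of the Galerkin method itself are characterized in \cite{YangZhang}. Convergence proofs for collocation are available in one dimension \cite{Auricchio} and for nodal or midpoint collocation of periodic problems \cite{ArnoldSaranen,ArnoldWendland,Costabel}, with $L^2$ order at most $p$. Consistency is studied in \cite{Lin} and the symbol of the Greville scheme in \cite{Donatelli}. Higher orders have been reached by changing the method: by lowering the smoothness \cite{deBoorSwartz}, perturbing the equation \cite{Houstis}, transforming the basis \cite{WangQiLi}, or replacing point values by a quadrature rule \cite{Sloan}. We know of no earlier proof of order $p+1$ for plain collocation with $C^{p-1}$ splines, for either parity.

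We solve both problems for the equation
\begin{equation}\label{eq:BVP}
\cL u:=-A:\nabla^2u+\boldsymbol b\cdot\nabla u+cu=f\quad\text{in }\Omega:=(0,1)^d,\qquad d\le3,
\end{equation}
with periodic or homogeneous Dirichlet boundary conditions. The coefficients are of class $C^2$ on the torus or on $\overline\Omega$, the tensor $A=(a_{kl})$ is symmetric and positive definite, and the homogeneous problem has only the trivial solution. An elliptic problem on a patch with a smooth parametrization and a smooth NURBS weight pulls back to \eqref{eq:BVP}. For the Laplacian, $A$ is diagonal exactly when the coordinate lines are orthogonal, as on an annular sector.

In each coordinate direction the points are placed as follows. (i) For odd $p$ they are the pairs of \cite{MST}. (ii) For even $p$ they are the midpoint of every third element and the two points at distance $a_ph$ from it, where $a_p\in(\frac12,1)$ solves one scalar equation. For instance, $a_4\approx0.6535$. The Galerkin superconvergent points of even degree are the knots and the midpoints, so two of every three of our points are not among them.

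For periodic problems we prove the orders $p+1$, $p$ and $p-1$ in $L^2$, $H^1$ and $H^2$ (Theorem~\ref{thm:per}). The same orders hold for Dirichlet problems if the unknowns left free by interior collocation are fixed by least squares in the boundary elements (Theorem~\ref{thm:LS}). They may also be fixed by collocation at suitable points, at the cost of a factor $|\log h|^{1/2}$ in $L^2$ if $d=2$ and of half an order in the global norms if $d=3$ (Theorem~\ref{thm:square}). These results need a matrix symbol to be nonsingular. We verify this for all $p\ge3$ when $A$ is diagonal or nearly diagonal, which includes every one-dimensional problem, and for arbitrary $A$ when $p$ is large enough (Theorem~\ref{thm:symbol}).

The guiding idea comes from the work of Wang, Zhang and Zhang \cite{WZZ} on the finite volume element method; see also \cite{WangLvLi}. They treat the dual points as free parameters, impose an orthogonality condition on them, and build a superclose function by an M-decomposition adapted to these points. We do the same for collocation points. A smooth spline cannot be corrected element by element, so a periodic monospline takes the place of the M-functions. Stability requires different tools. We use exponential splines \cite{Schoenberg}, interior estimates in the manner of Nitsche and Schatz \cite{NitscheSchatz}, and volume sampling \cite{Deshpande,Derezinski}.

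Section~\ref{sec:schemes} defines the schemes. Section~\ref{sec:OC} introduces the orthogonality condition and the superclose function, and Section~\ref{sec:prelim} proves stability. Periodic and Dirichlet problems are treated in Sections~\ref{sec:per} and~\ref{sec:dir}. Section~\ref{sec:ex} computes the points for low degrees, and Section~\ref{sec:concl} concludes.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$ and of the functions involved. The norm and seminorm of $H^s(D)$ are $\|\cdot\|_{s,D}$ and $|\cdot|_{s,D}$.

\section{Collocation schemes}\label{sec:schemes}

\textbf{Mesh and trial function space.} Fix $p\ge3$ and $h=1/N$. The elements are the cubes of the grid $h\Z^d$. Unless stated otherwise, a spline is a tensor-product spline of degree $p$ with simple knots on this grid. Let $U_h^{\rm per}$ be the space of $1$-periodic splines, and $U_h^0$ the space of splines on $\Omega$ that vanish on $\partial\Omega$. We use the scaled variables
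\[
y_k=x_k/h-\gamma,\qquad \gamma=0\ \text{ for odd }p,\qquad \gamma=\tfrac12\ \text{ for even }p.
\]
For $q\in\{p-2,p\}$, the univariate splines of degree $q$ then form the space $\cS^q$ spanned by the shifts $M_q(y-j)$, $j\in\Z$, of the centred cardinal B-spline.

We freely use inverse inequalities and two standard facts \cite{deBoor}. The B-spline coefficients that are active on an element are bounded by a constant times the maximum of the spline on that element. The B-spline coefficients of a derivative are difference quotients of those of the spline.

\textbf{Collocation points.} A \emph{pattern} of period $m$ is a strictly increasing sequence $(\tau_j)_{j\in\Z}$ with $\tau_{j+m}=\tau_j+m$. The Greville pattern is $\Z$. Our main patterns are
\begin{align}
\text{pairs:}&\quad\{\delta,1-\delta\}+2\Z,&&0\le\delta\le\tfrac14,\quad p\text{ odd},\label{eq:pair}\\
\text{triples:}&\quad\{-a,0,a\}+3\Z,&&\tfrac12\le a\le1,\quad p\text{ even}.\label{eq:triple}
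\end{align}
Let $X_h$ be the set of $x\in\mathbb R^d$ for which every $y_k$ belongs to the pattern. Put $\Omega_h=(h,1-h)^d$ and $X_h^\circ=X_h\cap\Omega_h$. Let $G_h$ consist of the $(p+1)^d$ Gauss points of each element of $\Omega$ that touches $\partial\Omega$. For a point set $Y$ we write
\[
\|g\|_Y^2=h^d\sum_{x\in Y}|g(x)|^2 ,
\]
where the sum runs over one period in the periodic case.

\textbf{Collocation schemes.} For the periodic problem let $m$ divide $N$. The scheme is
\begin{equation}\label{eq:P}
u_h\in U_h^{\rm per},\qquad \cL u_h=f\ \text{ on }X_h .
\end{equation}
For the Dirichlet problem we consider a least-squares closure and a square closure:
\begin{align}
&\hat u_h\in U_h^0\ \text{ minimizes }\|\cL\hat u_h-f\|_{G_h}\ \text{ subject to }\cL\hat u_h=f\text{ on }X_h^\circ;\label{eq:LS}\\
&u_h\in U_h^0,\qquad \cL u_h=f\ \text{ on }X_h^\circ\cup Y_h .\label{eq:SQ}
\end{align}
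Here $Y_h\subset G_h$ and $\#(X_h^\circ\cup Y_h)=\dim U_h^0$. Schemes \eqref{eq:P} and \eqref{eq:SQ} have one point per unknown, and \eqref{eq:LS} has $1+O(h)$ points per unknown.

By the Fredholm alternative and $H^2$ regularity on convex domains \cite[Theorem~3.2.1.2]{Grisvard}, the Dirichlet operator $\cL$ and its adjoint $\cL^*$ are isomorphisms $H^2\cap H_0^1\to L^2$ and $H_0^1\to H^{-1}$. In the periodic case $\cL:H^2\to L^2$ is an isomorphism.

\subsection{Exponential splines for analysis}

For $|\xi|\le\pi$, Poisson summation shows that $\sum_je^{\ii j\xi}M_q(y-j)$ is a positive multiple of
\begin{equation}\label{eq:phi}
\phi_q(\xi,y)=\sum_{n\in\Z}w_ne^{\ii(\xi+2\pi n)y},\qquad w_0=1,\quad w_n=\Big(\frac{(-1)^n\xi}{\xi+2\pi n}\Big)^{q+1}\quad(n\ne0).
\end{equation}
We have $\partial_y^2\phi_p=-\xi^2\phi_{p-2}$ and $\phi_q(\pi,\cdot)=\phi_q(-\pi,\cdot)$. The \emph{main alias} $\xi'=\xi-2\pi\operatorname{sgn}\xi$ carries the coefficient $w=(|\xi|/(2\pi-|\xi|))^{q+1}\in[0,1]$. With $\nu=w/(1+w)$,
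\begin{equation}\label{eq:alias}
\frac{\phi_q(\xi,y)}{1+w}=(1-\nu)e^{\ii\xi y}+\nu e^{\ii\xi'y}+\text{a remainder},
\end{equation}
and the absolute values of the coefficients of the remainder sum to at most
\[
\eta_q=\sum_{j\ge1}(2j+1)^{-q-1},\qquad \eta_1<0.234,\qquad\eta_2<0.052 .
\]
To see this for $\xi\ne0$, write $|\xi|/2\pi=\frac12-\varepsilon$. The numbers $|\xi+2\pi n|/2\pi$ are $j+\frac12\pm\varepsilon$ with $j\ge0$. The $j$th pair contributes to $\sum|w_n|$ a fixed multiple of $(2j+1)^{-q-1}g(2\varepsilon/(2j+1))$, where $g(x)=(1-x)^{-q-1}+(1+x)^{-q-1}$ increases on $[0,1)$. The pair $j=0$ contributes $1+w$.

For $|\theta|\le\pi/m$ let $\Xi(\theta)\ni\theta$ consist of $m$ consecutive members of $\theta+(2\pi/m)\Z$ in $[-\pi,\pi]$. The functions $\phi_q(\xi,\cdot)$, $\xi\in\Xi(\theta)$, are a basis of the splines in $\cS^q$ with $v(y+m)=e^{\ii m\theta}v(y)$. Let
\[
E_q(\theta)=\big(\phi_q(\xi,\tau_j)\big)_{j,\ \xi\in\Xi(\theta)},
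\]
where $j$ runs over $m$ consecutive integers.

\begin{lemma}\label{lem:det}
For the patterns \eqref{eq:pair} and \eqref{eq:triple}, the matrices $E_p(\theta)$ and $E_{p-2}(\theta)$ are nonsingular. All eigenvalues of $F(\theta)=E_p^{-1}E_{p-2}\operatorname{diag}(\xi^2)$ have positive real part, except that $0$ is an algebraically simple eigenvalue of $F(0)$.
\end{lemma}

\begin{proof}
Expand $\Pi(\lambda)=\det(\lambda E_p+E_{p-2}\operatorname{diag}(\xi^2))$ by columns. This produces \emph{mixed determinants}, in which each column has its own degree $q\in\{p-2,p\}$. We show that none of them vanishes and that the zeros of $\Pi$ lie in the open left half-plane, apart from a simple zero at $0$ when $\theta=0$.

\textbf{Part I. Pairs.} By conjugation assume $0\le\theta\le\pi/2$, so that $\xi_1=\theta$ and $\xi_2=\theta-\pi$. Since $\phi_q(\xi,1-\delta)=e^{\ii\xi}\overline{\phi_q(\xi,\delta)}$, a mixed determinant equals
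\[
-2e^{\ii\theta}\operatorname{Re}\big(\phi_{q_1}(\xi_1,\delta)\overline{\phi_{q_2}(\xi_2,\delta)}\big).
\]
Insert \eqref{eq:alias}, in which $\nu_1\le\frac1{10}$ and $\nu_2\le\frac12$. Three of the four leading products have frequency difference $\pm\pi$, and the fourth has weight $\nu_1\nu_2\le\frac1{20}$. The normalized real part is therefore at least
\[
\tfrac{19}{20}\cos\tfrac\pi4-\tfrac1{20}-(1.234^2-1)>0.09 .
\]
Thus $\Pi$ is a nonzero multiple of a quadratic with positive coefficients, except that the constant term vanishes when $\theta=0$.

\textbf{Part II. Triples.} Now $\xi_l=\theta+2\pi l/3$ with $l=-1,0,1$. Let $\boldsymbol e_n$ be the vector of values of $e^{\ii(\theta+2\pi n/3)y}$ at $y=-a,0,a$. By Vandermonde's formula, $\det(\boldsymbol e_{n_1},\boldsymbol e_{n_2},\boldsymbol e_{n_3})$ is $-4\ii$ times the signed area of the triangle with vertices $e^{2\pi\ii an_j/3}$. For three consecutive indices this area is
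\[
2\sin^2(\pi a/3)\sin(2\pi a/3)\ge\sqrt3/4,
\]
and no triangle inscribed in the unit circle has area above $3\sqrt3/4$. So each such determinant is $J=\det(\boldsymbol e_{-1},\boldsymbol e_0,\boldsymbol e_1)$ times a number in $[-3,3]$. That number is $1$ for the index triples
\begin{equation}\label{eq:good}
(-1,0,1),\qquad(2,0,1),\qquad(-1,0,-2).
\end{equation}

Normalize the two outer columns as in \eqref{eq:alias}. Their main aliases have the indices $2$ and $-2$. With $x=3\theta/2\pi$ we have $\nu_{-1}\nu_1\le((1-x^2)/(4-x^2))^3\le\frac1{64}$. In the middle column
\[
\sum_{n\ne0}|w_n|\le\sum_{j\ge1}\big((6j-1)^{-3}+(6j+1)^{-3}\big)<0.013 .
\]
Expand a normalized mixed determinant in the vectors $\boldsymbol e_n$. The triples \eqref{eq:good} have total weight $1-\nu_{-1}\nu_1\in[\frac{63}{64},1]$. The absolute weights of all other triples sum to at most $1.052^2\cdot1.013-\frac{63}{64}<0.14$. Hence every normalized mixed determinant is $J$ times a number in $(\frac12,\frac32)$.

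Up to a positive factor, the $l$th column in $\Pi$ is $\lambda$ times a normalized column of degree $p$ plus $c_l$ times one of degree $p-2$. Here $c_l>0$, except that $c_0=0$ when $\theta=0$. So $\Pi$ is a nonzero multiple of $d_0\lambda^3+d_1\lambda^2+d_2\lambda+d_3$, where $d_j$ is the elementary symmetric function $\sigma_j(c_{-1},c_0,c_1)$ times a number in $(\frac12,\frac32)$. Since $\sigma_1\sigma_2\ge9\sigma_3$,
\[
d_1d_2>\tfrac14\sigma_1\sigma_2\ge\tfrac94\sigma_3\ge d_0d_3 .
\]
The Routh--Hurwitz criterion settles the case $\theta\neq0$. If $\theta=0$, then $d_3=0$ and $d_0,d_1,d_2>0$.
\end{proof}

\section{Orthogonality condition and monospline decomposition}\label{sec:OC}

This section attaches two numbers to a pattern and shows that they control the consistency error. We assume that the pattern is \emph{unisolvent}, that is, $E_{p-2}(0)$ is nonsingular. Every continuous $m$-periodic function $g$ then has a unique $m$-periodic interpolant $Ig\in\cS^{p-2}$ at the points $\tau_j$. We write $\langle g\rangle$ for the mean of $g$.

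\subsection{Orthogonality condition}

Let $B_n$ be the Bernoulli polynomials and $\beta_n(y)=B_n(\{y+\gamma\})/n!$, where $\{\cdot\}$ is the fractional part. Every periodic spline in $\cS^{p-2}$ of mean zero is the second derivative of a unique periodic spline in $\cS^p$ of mean zero. We may therefore define, in this order, $\mu_1$, $S$, $R$, $\mu_2$ and $Z$ by
\[
\mu_1=\langle I\beta_{p-1}\rangle,\quad S''=I\beta_{p-1}-\mu_1,\quad R=\beta_{p+1}-S,\quad \mu_2=\langle IR'\rangle,\quad Z''=IR'-\mu_2,
\]
where $S,Z\in\cS^p$ are $m$-periodic with mean zero. The function $R$ is a monospline: it is of class $C^{p-1}$, and $R^{(p+1)}=1$ between the knots. It has mean zero, and so it has a periodic primitive $R_1$. By construction,
\begin{equation}\label{eq:RZ}
R''(\tau_j)=\mu_1,\qquad R'(\tau_j)-Z''(\tau_j)=\mu_2\qquad(j\in\Z).
\end{equation}

\begin{definition}[Orthogonality condition]
A unisolvent pattern satisfies the orthogonality condition of order $r\in\{0,1,2\}$ if $\mu_j=0$ for $1\le j\le r$.
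\end{definition}

Since $\beta_{p-1}$ and $R'$ have mean zero, order $2$ means that their interpolation errors are orthogonal to the constants. For the Greville pattern, $R=\beta_{p+1}$, $\mu_1=\beta_{p-1}(0)$ and $\mu_2=\beta_p(0)$. Its highest order is thus $0$ for odd $p$ and $1$ for even $p$.

\begin{theorem}[Patterns of order two]\label{thm:exist}
For odd $p\ge3$, the polynomial $B_{p-1}$ has a zero $\delta_p\in(0,\frac14)$, and the pairs with $\delta=\delta_p$ satisfy the orthogonality condition of order $2$. For even $p\ge4$, there is $a_p\in(\frac12,1)$ such that the triples with $a=a_p$ satisfy it.
\end{theorem}

\begin{proof}
These patterns are unisolvent by Lemma~\ref{lem:det}. For even $n\ge2$ we use
\[
B_n(0)\ne0,\qquad B_n(\tfrac12)=-(1-2^{1-n})B_n(0),\qquad B_n(\tfrac14)=2^{-n}B_n(\tfrac12).
\]

Let $p$ be odd. Then $B_{p-1}$ changes sign on $(0,\frac14)$. For $\delta=\delta_p$ the function $\beta_{p-1}$ vanishes on the pattern, so $\mu_1=0$ and $R'=\beta_p$. The pattern and the knots are symmetric about $y=\frac12$, and $\beta_p$ is odd about this point. Hence $\mu_2=0$.

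Let $p$ be even. The pattern and the knots are symmetric about $0$ and $\beta_{p-1}$ is odd, so $\mu_1=0$ for every $a$. By unisolvence, $\mu_2$ is a continuous function of $a\in[\frac12,1]$. At both endpoints $\beta_{p-1}$ vanishes on the pattern, so that $R'=\beta_p$. For $a=1$ this gives $p!\,\mu_2=B_p(\frac12)$.

For $a=\frac12$ there is a number $\omega$ such that $\langle Ig\rangle=\omega g(0)+(1-\omega)g(\frac12)$ for all even $g$. Take $g=\operatorname{Re}\phi_{p-2}(2\pi/3,\cdot)$, which is an even $3$-periodic spline of mean zero. By \eqref{eq:alias},
\[
|g(y)-\cos(2\pi y/3)|\le\tfrac18+\tfrac98\eta_2<0.19 .
\]
Hence $g(0)>g(\frac12)>0$, and $\langle Ig\rangle=0$ forces $\omega<0$. Consequently $p!\,\mu_2=\omega B_p(\frac12)+(1-\omega)B_p(0)$ has the sign of $B_p(0)$. So $\mu_2$ has opposite signs at the two endpoints and vanishes between them.
\end{proof}

\subsection{Monospline decomposition}

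Let $u\in C^{p+3}(\overline\Omega)$, or let $u$ be of class $C^{p+3}$ on the torus. Denote by $P_z$ its Taylor polynomial of degree $p+2$ at $z$. Define $\Gamma_k$ and $S_z$ by
\begin{gather}
a_{kk}\Gamma_k=\Big((1-p)a_{kk}\partial_k+2\sum_{l\ne k}a_{kl}\partial_l-b_k\Big)\partial_k^{p+1}u,\label{eq:Gamma}\\
S_z=P_z-\sum_{k=1}^d\Big(h^{p+1}R(y_k)\,\partial_k^{p+1}P_z-(p+1)h^{p+2}R_1(y_k)\,\partial_k^{p+2}P_z-h^{p+2}\Gamma_k(z)Z(y_k)\Big).\label{eq:Sz}
\end{gather}

The function $S_z$ is a spline. The terms containing $Z$ are splines, and it suffices to check the others on monomials of total degree at most $p+2$. A monomial with all exponents at most $p$ is left unchanged. Any other monomial is $g(x_k)$ times a factor of degree at most one in the remaining variables, and $g$ is replaced by
\[
g-h^{p+1}Rg^{(p+1)}+(p+1)h^{p+2}R_1g^{(p+2)} .
\]
This function is of class $C^{p-1}$. Between the knots its derivative of order $p+1$ is
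\[
g^{(p+1)}-g^{(p+1)}-(p+1)hR^{(p)}g^{(p+2)}+(p+1)hR^{(p)}g^{(p+2)}=0 .
\]

\begin{definition}[The superclose function]
For each uniform tensor-product B-spline that is active on $\Omega$, fix a point $z\in\overline\Omega$ in its support; on the torus take its centre. Let $u_I$ be the spline whose coefficient for this B-spline equals that of $S_z$.
\end{definition}

\begin{lemma}[Properties of $u_I$]\label{lem:uI}
For $s=0,1,2$ we have $\|u-u_I\|_{W^{s,\infty}(\Omega)}\lesssim h^{p+1-s}\|u\|_{C^{p+3}}$. On $X_h\cap\overline\Omega$,
\begin{equation}\label{eq:cons}
\cL(u-u_I)=-\mu_1h^{p-1}\sum_ka_{kk}\partial_k^{p+1}u-\mu_2h^p\sum_ka_{kk}\Gamma_k+O\big(h^{p+1}\|u\|_{C^{p+3}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|u\|_{C^{p+3}}=1$ and $|z-z'|\lesssim h$. Within distance $O(h)$ of $z$ we have $\partial^\alpha(P_z-P_{z'})=O(h^{p+3-|\alpha|})$, and $\Gamma_k(z)-\Gamma_k(z')=O(h)$. Hence $S_z-S_{z'}=O(h^{p+3})$ there. The coefficients of $u_I-S_z$ that are active on an element containing $z$ are therefore $O(h^{p+3})$, and
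\[
\partial^\alpha(u-u_I)(z)=\partial^\alpha(P_z-S_z)(z)+O(h^{p+3-|\alpha|}),\qquad|\alpha|\le2 .
\]
This proves the first claim. Let $e$ be the $k$th summand in \eqref{eq:Sz} and $g=\partial_k^{p+1}u$. At $z$, for $l\ne k$,
\begin{gather*}
\partial_k^2e=h^{p-1}R''g+h^p\big((1-p)R'\partial_kg-\Gamma_kZ''\big),\\
\partial_k\partial_le=h^pR'\partial_lg,\qquad\partial_ke=h^pR'g+O(h^{p+1}).
\end{gather*}
The value of $e$ and its other derivatives of order at most two are $O(h^{p+1})$. By \eqref{eq:Gamma},
\[
\cL e=-a_{kk}\big(h^{p-1}R''g+h^p\Gamma_k(R'-Z'')\big)+O(h^{p+1}),
\]
and \eqref{eq:RZ} gives \eqref{eq:cons}.
\end{proof}

\begin{remark}
Diffusion, mixed derivatives and convection each produce an error of order $h^p$. All three errors have the same profile $R'$. This is why the single parameter $a$ suffices, and why $a_p$ does not depend on the equation.
\end{remark}

\section{Preliminary estimates}\label{sec:prelim}

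We first study the symbol of the scheme. We then deduce stability in $H^2$ and estimate the splines that solve the homogeneous interior equations.

\subsection{The symbol}

Let $A$ be a constant symmetric positive definite matrix and $\theta\in\Theta=[-\pi/m,\pi/m]^d$. Put $\Xi(\theta)=\prod_k\Xi(\theta_k)$ and $\phi(\xi,y)=\prod_k\phi_p(\xi_k,y_k)$. Form the matrix with entries
\[
-A:\nabla^2\phi(\xi,\tau),\qquad\tau\in\{\tau_0,\dots,\tau_{m-1}\}^d,\quad\xi\in\Xi(\theta),
\]
and divide its column $\xi=\theta$ by $\theta\cdot A\theta$. Call the result $\mathbf M_A(\theta)$. By \eqref{eq:phi},
\[
-A:\nabla^2\phi(\theta,y)=(\theta\cdot A\theta)e^{\ii\theta\cdot y}+O(|\theta|^{p+1}).
\]
So $\mathbf M_A(\theta)$ is continuous in $(A,\theta)$ if at $\theta=0$ this column is taken to be the vector of ones.

\begin{definition}
A pattern is \emph{stable for $A$} if $\mathbf M_A(\theta)$ is nonsingular for all $\theta\in\Theta$. It is \emph{stable for $\cL$} if it is stable for $A(x)$ at every $x\in\overline\Omega$.
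\end{definition}

Stability is an open condition on $A$. It implies unisolvence, as one sees from the columns of $\mathbf M_A(0)$ that depend only on $y_1$.

\begin{theorem}[Stable patterns]\label{thm:symbol}
\textup{(i)} The patterns \eqref{eq:pair} and \eqref{eq:triple} are stable for every diagonal $A$, and hence on an open set of matrices containing the diagonal ones.

\textup{(ii)} There is an absolute constant $C_0$ such that they are stable for every $A$ whose condition number $\kappa$ satisfies $p\ge C_0(1+\log\kappa)$.

\textup{(iii)} The Greville pattern is stable for every $A$.
\end{theorem}

Part (iii) is the positivity of the symbol studied in \cite{Donatelli}. We include a short proof.

\begin{proof}
\textbf{Part I.} Before the division, the matrix is $\bigotimes_kE_p(\theta_k)$ times the Kronecker sum of the matrices $a_{kk}F(\theta_k)$. The eigenvalues of the Kronecker sum are sums of eigenvalues of its terms. By Lemma~\ref{lem:det} they have positive real part if $\theta\ne0$. If $\theta=0$, then $0$ is an algebraically simple eigenvalue, whose eigenvector represents the constant function. This eigenvector spans a complement of the range. Hence the columns $\xi\ne0$ and the vector of ones are independent.

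\textbf{Part II.} Scale $A$ so that its eigenvalues lie in $[1/\kappa,1]$. In this part all constants are absolute. In each direction choose $\xi^*\in\Xi(\theta_k)\setminus\{\theta_k\}$ of largest modulus. The other members of $\Xi(\theta_k)$ have modulus at most $2\pi/3$. In \eqref{eq:phi} keep only the term $n=0$, and for $\xi=\xi^*$ keep the main alias as well. Every omitted term has $|\xi|\le\frac12|\xi+2\pi n|$. The omitted sum and its first two derivatives are therefore $O(2^{-p}\xi^2)$, and the truncation changes $\mathbf M_A(\theta)$ by $O(\kappa2^{-p})$.

The numbers $z=e^{2\pi\ii\tau_j/m}$ of one period are uniformly separated. For pairs and triples, respectively, they satisfy
\[
z^2=1+2\ii\sin(\pi\delta)z,\qquad z^3=1+\big(1+2\cos(2\pi a/3)\big)(z^2-z).
\]
On the pattern, the exponential of the main alias of $\xi^*$ thus equals $e^{\ii\xi^*y}$ plus a bounded combination of the $e^{\ii\xi y}$ with $\xi\in\Xi(\theta_k)\setminus\{\xi^*\}$. Express the truncated matrix in the uniformly conditioned basis $(e^{\ii\xi\cdot\tau})_\tau$, $\xi\in\Xi(\theta)$, ordered by the number of starred components of $\xi$. It is then triangular with bounded entries. Its diagonal entry for $\xi=\theta$ is $1$. Every other diagonal entry is a sum of nonnegative terms, one of which is $\xi\cdot A\xi\ge1/\kappa$. Its inverse is therefore $O(\kappa^{27})$, and $\mathbf M_A(\theta)$ is nonsingular when $\kappa^{28}2^{-p}$ is small enough.

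\textbf{Part III.} For a scalar $\theta$ put $m_j(\theta)=\sum_nw_n(\theta+2\pi n)^j$. We claim that $m_0>0$ and $m_0m_2>m_1^2$ for $0<\theta\le\pi$. For odd $p$ all $w_n$ are positive, and this is the Cauchy--Schwarz inequality. For even $p$, note that $H_n(x)=\sum_{j\ge0}(-1)^j(x+2\pi j)^{-n}$ decreases strictly and lies in $(0,x^{-n})$. Hence
\begin{align*}
m_j&=\theta^j+\theta^{p+1}\big(H_{p+1-j}(2\pi-\theta)-H_{p+1-j}(2\pi+\theta)\big)>\theta^j\qquad(j=0,2),\\
m_1&=\theta^{p+1}\big(H_p(\theta)-H_p(2\pi-\theta)\big)\in[0,\theta),
\end{align*}
which proves the claim. Negative $\theta$ follow by symmetry. With $g_k=(m_1/m_0)(\theta_k)$, the undivided symbol is $\prod_km_0(\theta_k)$ times
\[
g\cdot Ag+\sum_ka_{kk}\big((m_2/m_0)(\theta_k)-g_k^2\big).
\]
This is positive for $\theta\ne0$, and $\mathbf M_A(0)=1$.
\end{proof}

\subsection{Stability in the $H^2$ norm}

From now on the pattern is stable for $\cL$. In this subsection the coefficients need only be Lipschitz, and the torus may have any fixed side length that is a multiple of $mh$. The symbol $A_0$ denotes any value of $A(x)$. A \emph{cube} is a closed cube made of elements. If $D$ has side $t$, then $D_j$ is the concentric cube of side $(2j+1)t$. We write $\Sigma_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$ and
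\[
\Delta_kv(x)=v(x+mh\,e_k)-v(x).
\]
The shift in $\Delta_k$ preserves $X_h$.

\begin{lemma}\label{lem:const}
Every compactly supported spline $v$ on $\mathbb R^d$ satisfies $|v|_2\lesssim\|A_0:\nabla^2v\|_{X_h}$. If $S$ is an $mh$-periodic spline, $\alpha$ a constant and $D$ a cube of side $2mh$, then
\begin{equation}\label{eq:cell}
\|\alpha-A_0:\nabla^2S\|_{0,D}\lesssim\|\alpha-A_0:\nabla^2S\|_{X_h\cap D}.
\end{equation}
\end{lemma}

\begin{proof}
We work in the variable $y$. By compactness, $\mathbf M_{A_0}(\theta)^{-1}$ is uniformly bounded. The case $\theta=0$ gives \eqref{eq:cell}. Fourier inversion of the coefficients of $v$ gives $v=\int_\Theta v_\theta\,d\theta$ with $v_\theta=\sum_{\xi\in\Xi(\theta)}\hat v(\xi)\phi(\xi,\cdot)$. On one period cell,
\[
|v_\theta|_2^2\lesssim|\theta|^4|\hat v(\theta)|^2+\sum_{\xi\ne\theta}|\hat v(\xi)|^2\lesssim\sum_\tau|A_0:\nabla^2v_\theta(\tau)|^2 .
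\]
Since $v_\theta(y+mj)=e^{\ii mj\cdot\theta}v_\theta(y)$ for $j\in\Z^d$, integration over $\Theta$ and Parseval's identity give the first claim.
\end{proof}

\begin{lemma}[Interior estimates]\label{lem:int}
There are $\rho_0$ and $t_0\in(0,1]$ with the following property. If $D$ is a cube of side $t\in[\rho_0h,t_0]$ and the coefficients are defined on $D_3$, then every spline $v$ satisfies
\begin{align}
|v|_{2,D_1}&\lesssim\|A:\nabla^2v\|_{X_h\cap D_2}+t^{-1}|v|_{1,D_2},\label{eq:cacc}\\
\|\cL v\|_{0,D}&\lesssim\|\cL v\|_{X_h\cap D_3}+ht^{-1}\|v\|_{2,D_3}.\label{eq:samp}
\end{align}
The constants do not depend on $t$. For constant $A=A_0$, \eqref{eq:cacc} holds for all $t\ge\rho_0h$.
\end{lemma}

\begin{proof}
\textbf{Part I.} In \eqref{eq:cacc} we may assume that $v$ has mean zero on $D_2$. Let $\chi$ be a smooth function that equals $1$ within distance $t/3$ of $D_1$, vanishes beyond distance $2t/3$, and has $|\nabla^j\chi|\lesssim t^{-j}$. Let $v_\chi$ be obtained by multiplying each B-spline coefficient of $v$ by the value of $\chi$ at the centre of that B-spline. If $\rho_0$ is large, then $v_\chi=v$ on $D_1$ and $v_\chi$ is supported in $D_2$. On an element $K$ with centre $x_K$, the Leibniz rule for second differences gives
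\[
\|\nabla^2v_\chi-\chi(x_K)\nabla^2v\|_{0,K}\lesssim t^{-1}|v|_{1,K}+t^{-2}\|v\|_{0,K}.
\]
Apply Lemma~\ref{lem:const} to $v_\chi$, with $A$ frozen at the centre of $D$. By Poincar\'e's inequality,
\[
|v_\chi|_2\lesssim\|A:\nabla^2v\|_{X_h\cap D_2}+t^{-1}|v|_{1,D_2}+t\,|v_\chi|_2 .
\]
The last term is absorbed for small $t_0$, and it is absent for constant $A$.

\textbf{Part II.} We have $\|\Delta_kv\|_{1,D_2}\lesssim h\|v\|_{2,D_3}$. Since the coefficients are Lipschitz,
\[
\|A:\nabla^2\Delta_kv\|_{X_h\cap D_2}\lesssim\|\cL v\|_{X_h\cap D_3}+h\|v\|_{2,D_3}.
\]
By \eqref{eq:cacc}, $|\Delta_kv|_{2,D_1}$ is therefore bounded by the right-hand side of \eqref{eq:samp}.

Let $\widetilde K\subset D_1$ be a cube of side $2mh$. Suppose for a moment that each $\Delta_kv$ is affine on $\widetilde K\cap(\widetilde K-mh\,e_k)$. Because the differences commute, there is a quadratic polynomial $Q$ with the same differences. The coefficients of $v-Q$ that are active on $\widetilde K$ are then periodic. By equivalence of norms on a finite-dimensional quotient, an arbitrary spline can thus be written on $\widetilde K$ as
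\[
v=Q+S+e,\qquad|e|_{2,\widetilde K}\lesssim\sum_k|\Delta_kv|_{2,\widetilde K},
\]
with $Q$ quadratic and $S$ an $mh$-periodic spline. Freeze $A$ on $\widetilde K$ and replace $\boldsymbol b\cdot\nabla v+cv$ by its mean. We obtain $\cL v=\alpha-A_0:\nabla^2S+g$, where $\alpha$ is constant and
\[
\|g\|_{0,\widetilde K}+\|g\|_{X_h\cap\widetilde K}\lesssim|e|_{2,\widetilde K}+h\|v\|_{2,\widetilde K}.
\]
Now use \eqref{eq:cell} and sum over cubes $\widetilde K$ that cover $D$ with bounded overlap.
\end{proof}

\begin{lemma}[Boundary estimate]\label{lem:bdry}
For every integer $\rho\ge1$ and every $\varepsilon>0$ there is $C$ such that, for small $h$ and all splines $v$,
\[
\|\cL v\|_{0,\Sigma_{\rho h}}\le C\|\cL v\|_{X_h^\circ\cup G_h}+\varepsilon\|v\|_{2,\Omega}.
\]
\end{lemma}

\begin{proof}
Let $D\subset\overline\Omega$ be a cube of side $nh$ that touches $\partial\Omega$. We take $n\ge\rho_0+\rho+2(p+1)m$ and $N>8n$, and put $D'=D_3\cap\Omega$ and $Y=(X_h^\circ\cup G_h)\cap D_3$.

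\textbf{Part I.} Rescale so that the elements have side $1$, and suppose that $A_0:\nabla^2v=0$ on $Y$. On each element $A_0:\nabla^2v$ has degree at most $p$ in each variable. Hence it vanishes identically on the boundary elements in $D_3$. Extend $v$ beyond $\Omega$ by continuing the first and last polynomial pieces in each variable. Then $A_0:\nabla^2v=0$ on $D_3\setminus\Omega_h$. The interior of this set is connected, because $D_3$ does not reach two opposite boundary layers. Solutions of this equation are analytic. So $v$ coincides there with a single polynomial $P$ of degree at most $p$ in each variable, and $A_0:\nabla^2P=0$.

Consider the splines $W_k=\Delta_k^{p+1}v=\Delta_k^{p+1}(v-P)$. They satisfy $A_0:\nabla^2W_k=0$ on all of $X_h\cap D_2$. They vanish at the points of $D_2$ whose distance from $\Omega$ exceeds $(p+1)m$. Only a bounded number of exterior layers of elements therefore contribute to $W_k$. By equivalence of norms for polynomials, $|W_k|_{1,D_2}\lesssim|v|_{2,D'}$ with a constant independent of $n$. Now \eqref{eq:cacc} gives
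\[
|W_k|_{2,D_1}\lesssim n^{-1}|v|_{2,D'} .
\]
Near a face orthogonal to $e_k$, we recover $W_k$ from $\partial_k^2W_k$ by integrating twice from the exterior. We then recover $v-P$ from $W_k$ by a recursion that also starts in the exterior. Up to depth $\rho$, the length of integration and the number of steps are bounded in terms of $\rho$. Hence
\begin{equation}\label{eq:zero}
\|A_0:\nabla^2v\|_{0,D\cap\Sigma_\rho}\lesssim\|v-P\|_{0,D\cap\Sigma_\rho}\le C_\rho n^{-1}|v|_{2,D'} .
\end{equation}

Fix $n$ so that the resulting factor in \eqref{eq:zero} is at most $\varepsilon/2$. Then there is $C$ such that every spline satisfies
\begin{equation}\label{eq:loc}
\|A_0:\nabla^2v\|_{0,D\cap\Sigma_\rho}\le C\|A_0:\nabla^2v\|_Y+\varepsilon|v|_{2,D'} .
\end{equation}
Indeed, there are finitely many configurations up to translation, the matrices $A_0$ form a compact set, and the splines on $D'$ modulo affine functions form a finite-dimensional space. If \eqref{eq:loc} failed for every $C$, a limit of counterexamples with $|v|_{2,D'}=1$ would contradict \eqref{eq:zero}.

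\textbf{Part II.} Return to the original scale, under which \eqref{eq:loc} is invariant. Let $Q$ be the multiple of $|x|^2$ for which $-A_0:\nabla^2Q$ is the mean of $\boldsymbol b\cdot\nabla v+cv$ on $D'$, where $A_0$ is a value of $A$ on $D$. Then $|Q|_{2,D'}\lesssim\|v\|_{1,D'}$, uniformly in $n$. The function $\cL v+A_0:\nabla^2(v+Q)$ is bounded by $C_nh\|v\|_{2,D'}$ in both $\|\cdot\|_{0,D'}$ and $\|\cdot\|_Y$. Apply \eqref{eq:loc} to $v+Q$ and sum over cubes $D$ covering $\Sigma_{\rho h}$, chosen so that the overlap of the $D_3$ is bounded independently of $n$. This proves the claim with $C_1\varepsilon+C_nh$ in place of $\varepsilon$, where $C_1$ is independent of $\varepsilon$ and $n$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
For small $h$,
\[
\|v\|_2\lesssim\|\cL v\|_{X_h}\quad(v\in U_h^{\rm per}),\qquad\|v\|_2\lesssim\|\cL v\|_{X_h^\circ\cup G_h}\quad(v\in U_h^0).
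\]
\end{theorem}

\begin{proof}
In both cases $\|v\|_2\lesssim\|\cL v\|_0$. Cover the torus, or $\Omega\setminus\Sigma_{6\rho h}$, by cubes of side $\rho h$ and sum \eqref{eq:samp}. Fix $\rho$ so large that the term $\rho^{-1}\|v\|_2$ can be absorbed. In the Dirichlet case, treat $\Sigma_{6\rho h}$ by Lemma~\ref{lem:bdry} with a small $\varepsilon$.
\end{proof}

\subsection{Solutions of the homogeneous interior equations}

Let
\[
\cK_h=\{v\in U_h^0:\cL v=0\text{ on }X_h^\circ\},\qquad\varrho(x)=h+\dist(x,\partial\Omega).
\]
The next lemma is the reason why the points in the boundary elements need no orthogonality condition.

\begin{lemma}\label{lem:kernel}
For small $h$, every $v\in\cK_h$ satisfies
\[
\|v\|_2\lesssim\|\cL v\|_{G_h},\qquad\|v\|_1\lesssim h\|v\|_2,\qquad\|v\|_0+\sup_\Omega\varrho^{(d-1)/2}|v|\lesssim h^{3/2}\|v\|_2 .
\]
\end{lemma}

\begin{proof}
The first bound is Theorem~\ref{thm:stab}. For a suitable $C$, take a Whitney covering of $\Omega\setminus\Sigma_{Ch}$ by cubes $D$. Their sides $t\in[\rho_0h,t_0]$ are comparable to $\varrho$ on $D_5$, and the cubes $D_5\subset\Omega_h$ have bounded overlap. By \eqref{eq:samp}, and by \eqref{eq:cacc} on the cubes of side $t$ that tile $D_3$,
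\[
t\|\cL v\|_{0,D}\lesssim h\|v\|_{2,D_3},\qquad t\|v\|_{2,D_3}\lesssim\|v\|_{1,D_5}.
\]
On $\Sigma_{Ch}$ we have $\varrho\lesssim h$. Summation yields
\[
\|\varrho\cL v\|_0\lesssim h\|v\|_2,\qquad\|\varrho^2\cL v\|_0\lesssim h\|v\|_1+h^2\|v\|_2 .
\]
By Hardy's inequality, $\|v\|_1\lesssim\|\cL v\|_{-1}\lesssim\|\varrho\cL v\|_0\lesssim h\|v\|_2$. Therefore
\begin{equation}\label{eq:weighted}
\|\varrho^2\cL v\|_0\lesssim h^2\|v\|_2 .
\end{equation}

For $0<t\le1$ let $g=v$ on $\Sigma_t$ and $g=0$ elsewhere, and let $\psi\in H^2\cap H_0^1$ solve $\cL^*\psi=g$. Then $\|\psi\|_2\lesssim\|g\|_0$, and Hardy's inequality gives $\|\psi\|_1\lesssim t\|g\|_0$. On every section $x_k=\text{const}$, the squared $L^2$ norm of $\partial_k\psi$ is at most $C\|\psi\|_1\|\psi\|_2\lesssim t\|g\|_0^2$. Integrating from each face, where $\psi=0$, we find
\[
\|\varrho^{-2}\psi\|_0^2\lesssim t\|g\|_0^2\int_0^1\frac{s^2\,ds}{(s+h)^4}\lesssim th^{-1}\|g\|_0^2 .
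\]
Since $\|g\|_0^2=(\cL v,\psi)$, it follows from \eqref{eq:weighted} that
\begin{equation}\label{eq:strip}
\|v\|_{0,\Sigma_t}\lesssim t^{1/2}h^{3/2}\|v\|_2 .
\end{equation}
The choice $t=1$ gives the $L^2$ bound.

If $2t=\dist(x,\partial\Omega)\ge h$, let $B$ be the ball of radius $t$ about $x$. Interior $H^2$ regularity and Sobolev's inequality for $d\le3$ give
\[
|v(x)|\lesssim t^{-d/2}\big(\|v\|_{0,B}+t^2\|\cL v\|_{0,B}\big)\lesssim t^{(1-d)/2}h^{3/2}\|v\|_2,
\]
by \eqref{eq:weighted} and \eqref{eq:strip}. For $x\in\Sigma_h$, use an inverse inequality and \eqref{eq:strip} with $t=h$.
\end{proof}

\section{Optimal convergence for periodic problems}\label{sec:per}

Take the pairs or triples of Theorem~\ref{thm:exist}, and let $A(x)$ be as in Theorem~\ref{thm:symbol}(i) or (ii) at every point. The following theorem with $r=2$ then gives the \textbf{optimal estimates}
\begin{equation}\label{eq:opt}
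\|u-u_h\|_s\lesssim h^{p+1-s}\|u\|_{C^{p+3}},\qquad s=0,1,2,
\end{equation}
for even and odd $p$ alike.

\begin{theorem}[Periodic collocation]\label{thm:per}
Let the pattern be stable for $\cL$ and satisfy the orthogonality condition of order $r$. Let the periodic solution $u$ of \eqref{eq:BVP} be of class $C^{p+3}$. For small $h$, scheme \eqref{eq:P} has a unique solution, and
\[
\|u_h-u_I\|_2\lesssim h^{p-1+r}\|u\|_{C^{p+3}},\qquad\|u-u_h\|_s\lesssim h^{\min\{p-1+r,\,p+1-s\}}\|u\|_{C^{p+3}}\quad(s=0,1,2).
\]
The orthogonality condition is also necessary. If $r\le1$ and $\mu_{r+1}\ne0$, then $\|u-u_h\|_0\gtrsim h^{p-1+r}$ for $\cL=1-\Delta$ and $u=\sin2\pi x_1$.
\end{theorem}

\begin{proof}
The system is square, and Theorem~\ref{thm:stab} shows that it is nonsingular. On $X_h$ we have $\cL(u_h-u_I)=\cL(u-u_I)$. The upper bounds follow from Theorem~\ref{thm:stab} and Lemma~\ref{lem:uI}.

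In the special case, \eqref{eq:cons} reads $\cL(u_h-u_I)=h^{p-1+r}(g+O(h))$ on $X_h$, where $g$ is a nonzero multiple of $\partial_1^{p+1+r}u$. By stability, $h^{-(p-1+r)}(u_h-u_I)$ differs by $O(h)$ from the collocation solution with right-hand side $g$. That solution converges to $\cL^{-1}g\ne0$ by the first part. Since $\|u-u_I\|_0=O(h^{p+1})$, the lower bound follows.
\end{proof}

\section{Optimal convergence for Dirichlet problems}\label{sec:dir}

In this section the pattern is stable for $\cL$ and satisfies the orthogonality condition of order $r$. The number $N$ need not be a multiple of $m$. We first treat the least-squares closure, for which $r=2$ again gives \eqref{eq:opt}, and then extract a square system from it.

\begin{theorem}[Least-squares closure]\label{thm:LS}
Let $u\in C^{p+3}(\overline\Omega)$ solve the Dirichlet problem. For small $h$, the constraints in \eqref{eq:LS} are linearly independent, $\hat u_h$ exists and is unique, and
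\begin{equation}\label{eq:LSest}
\sum_{s=0}^2h^s\|u-\hat u_h\|_s+h^{3/2}\|\cL\hat u_h-f\|_{G_h}\lesssim h^{p-1+r}\|u\|_{C^{p+3}} .
\end{equation}
\end{theorem}

The proof corrects $u_I$ to a spline that satisfies the constraints and the boundary condition. Its difference from $\hat u_h$ lies in $\cK_h$, where Lemma~\ref{lem:kernel} applies.

\begin{proof}
\textbf{Part I.} Extend each entry of $A$, $\boldsymbol b$ and $c$ by even reflections to the torus $\mathbb T=(\mathbb R/2m\Z)^d$. The extensions are Lipschitz, and $A$ takes no new values. We claim that
\[
\cL_\lambda=\cL+\lambda\dist(\cdot,\Omega)
\]
is injective on $H^2(\mathbb T)$ for large $\lambda$. Otherwise there are $\lambda_j\to\infty$ and $v_j$ with $\cL_{\lambda_j}v_j=0$ and $\|v_j\|_0=1$. By G\aa rding's inequality, $\|v_j\|_1^2+\lambda_j\int\dist(x,\Omega)v_j^2\,dx$ is bounded. A subsequence converges in $L^2$, and weakly in $H^1$, to a nonzero function that vanishes outside $\Omega$. This limit solves the homogeneous Dirichlet problem, which is a contradiction.

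Fix such a $\lambda$. By the Fredholm alternative, the periodic case of Theorem~\ref{thm:stab} applies to $\cL_\lambda$. Given data $g$ on $X_h^\circ$, extend them by zero and solve the collocation problem on $\mathbb T$. This yields a spline $v_g$ with
\begin{equation}\label{eq:lift}
\cL v_g=g\ \text{ on }X_h^\circ,\qquad\|v_g\|_{2,\Omega}\lesssim\|g\|_{X_h^\circ}.
\end{equation}

Expand a spline $v$ on $\Omega$ in the B-spline basis of the open knot vector, and let $Tv$ be the sum of the terms whose basis functions do not vanish on $\partial\Omega$. Then $v-Tv\in U_h^0$ and $Tv=0$ on $\Omega_h$. The coefficients of $Tv$ are those of the traces of $v$ on the faces, so
\begin{equation}\label{eq:T}
\|Tv\|_s\lesssim h^{1/2-s}\|v\|_{0,\partial\Omega},\qquad s=0,1,2 .
\end{equation}
The spline $v_g-Tv_g\in U_h^0$ realizes the arbitrary data $g$. Hence the constraints are independent. The minimizer exists, and it is unique by Lemma~\ref{lem:kernel}.

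\textbf{Part II.} Let $\epsilon_h=h^{p-1+r}\|u\|_{C^{p+3}}$ and $g=\cL(u-u_I)$, and put
\[
u^*=u_I+v_g-T(u_I+v_g)\in U_h^0 .
\]
This spline satisfies the constraints. Lemma~\ref{lem:uI} and \eqref{eq:lift} give $\|v_g\|_2\lesssim\epsilon_h$. Since $u=0$ on $\partial\Omega$, they also give $\|u_I+v_g\|_{0,\partial\Omega}\lesssim\epsilon_h$. By \eqref{eq:T} and $\#G_h\lesssim h^{1-d}$,
\[
\|u-u^*\|_s\lesssim h^{-s}\epsilon_h,\qquad\|\cL u^*-f\|_{G_h}\lesssim h^{1/2}h^{p-1}\|u\|_{C^{p+3}}+\epsilon_h+h^{-3/2}\epsilon_h\lesssim h^{-3/2}\epsilon_h .
\]
By minimality, the second bound holds for $\hat u_h$ too. Thus $v=\hat u_h-u^*\in\cK_h$ has $\|\cL v\|_{G_h}\lesssim h^{-3/2}\epsilon_h$. Lemma~\ref{lem:kernel} gives
\[
\|v\|_0+h^{1/2}\|v\|_1+h^{3/2}\|v\|_2\lesssim\epsilon_h,
\]
and \eqref{eq:LSest} follows.
\end{proof}

\begin{theorem}[Square closure]\label{thm:square}
For small $h$ there is a set $Y_h\subset G_h$, independent of $f$, for which \eqref{eq:SQ} is square and nonsingular. If the solution of the Dirichlet problem belongs to $H^{p+7}(\Omega)$, then
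\[
\|\varrho^{(d-1)/2}(u-u_h)\|_0\lesssim h^{p-1+r}\|u\|_{p+7},\qquad\|u-u_h\|_s\lesssim\Lambda_sh^{p-1+r-s}\|u\|_{p+7}\quad(s=0,1,2),
\]
where
\[
\Lambda_s=\begin{cases}1,&d=1,\ \text{ or }d=2\text{ and }s\ge1,\\|\log h|^{1/2},&d=2\text{ and }s=0,\\h^{-1/2},&d=3.\end{cases}
\]
\end{theorem}

We choose $Y_h$ at random, with probability proportional to a squared determinant. This is volume sampling \cite{Deshpande}, and the use of the Cauchy--Binet formula below follows its analysis for linear regression \cite{Derezinski}.

\begin{proof}
\textbf{Part I.} Give $\cK_h$ the Euclidean norm $\|\cL v\|_{G_h}$. By Theorem~\ref{thm:LS} its dimension is $n=\dim U_h^0-\#X_h^\circ$, and $n\le\#G_h\lesssim h^{1-d}$. For an orthonormal basis $v_1,\dots,v_n$, the matrix $V=(h^{d/2}\cL v_j(x))_{x\in G_h,\,j\le n}$ has orthonormal columns. For $Y\subset G_h$ with $\#Y=n$, let $V_Y$ be the corresponding square submatrix. By the Cauchy--Binet formula, the numbers $(\det V_Y)^2$ define a probability distribution. It does not depend on the orthonormal basis.

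If $\det V_Y\ne0$, then \eqref{eq:SQ} with $Y_h=Y$ is nonsingular. Its solution is $\hat u_h+e_Y$, where $e_Y\in\cK_h$ and $\cL e_Y=f-\cL\hat u_h$ on $Y$. Let $\ell$ be a linear functional on $\cK_h$, and choose the basis so that $\ell(v_j)=0$ for $j\ge2$. Let $V'$ be $V$ with its first column replaced by the values of $h^{d/2}(f-\cL\hat u_h)$. Cramer's rule gives $|\ell(e_Y)|=\|\ell\|\,|\det V'_Y/\det V_Y|$. By the Cauchy--Binet formula, Hadamard's inequality and \eqref{eq:LSest},
\[
\mathbb E\,|\ell(e_Y)|^2\le\|\ell\|^2\det(V'^{\top}V')\le\|\ell\|^2\|f-\cL\hat u_h\|_{G_h}^2\lesssim\|\ell\|^2h^{-3}\epsilon_h^2,
\]
where again $\epsilon_h=h^{p-1+r}\|u\|_{C^{p+3}}$.

Apply this to evaluation at $x$, whose squared norm is $O(h^3\varrho(x)^{1-d})$ by Lemma~\ref{lem:kernel}. Apply it also to the $n$ coordinate functionals of an orthonormal basis. Using Lemma~\ref{lem:kernel} once more, we obtain
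\[
\mathbb E\,|e_Y(x)|^2\lesssim\varrho(x)^{1-d}\epsilon_h^2,\qquad\mathbb E\big(h^2\|e_Y\|_1^2+h^4\|e_Y\|_2^2\big)\lesssim nh\,\epsilon_h^2\lesssim h^{2-d}\epsilon_h^2 .
\]
We have $\int_\Omega\varrho^{1-d}\,dx\lesssim\Lambda_0^2$ and $H^{p+5}(\Omega)\subset C^{p+3}(\overline\Omega)$. Hence
\begin{equation}\label{eq:mean}
\mathbb E\,\|e_Y\|_*^2\lesssim h^{2(p-1+r)}\|u\|_{p+5}^2,\qquad\|e\|_*^2:=\|\varrho^{(d-1)/2}e\|_0^2+\sum_{s=0}^2\Lambda_s^{-2}h^{2s}\|e\|_s^2 .
\end{equation}

\textbf{Part II.} For each $Y$ the map $u\mapsto e_Y$ is linear. Let $(u_j)$ be an orthonormal basis of $H^{p+7}\cap H_0^1$. The embedding $H^{p+7}(\Omega)\subset H^{p+5}(\Omega)$ is of Hilbert--Schmidt class because $2>d/2$ (Maurin's theorem \cite[Chapter~6]{Adams}). Thus $\sum_j\|u_j\|_{p+5}^2<\infty$. Summing \eqref{eq:mean} over $j$ shows that the expected squared Hilbert--Schmidt norm of $u\mapsto e_Y$, measured in $\|\cdot\|_*$, is $O(h^{2(p-1+r)})$. Some $Y$ of positive probability does not exceed this mean, and we take it as $Y_h$. The operator norm is at most the Hilbert--Schmidt norm, so $\|e_{Y_h}\|_*\lesssim h^{p-1+r}\|u\|_{p+7}$ for all $u$. Together with \eqref{eq:LSest} this proves the theorem.
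\end{proof}

\section{Examples}\label{sec:ex}

The following values are derived from Section~\ref{sec:OC}. We report no numerical experiments.

\begin{example}[Known schemes]
For $p=3$ and $p=5$ we find $\delta_3=\frac12-\frac{\sqrt3}6$ and $\delta_5=\frac12-\frac1{30}\sqrt{225-30\sqrt{30}}$. These are the clustered points of \cite{MST}, so Theorem~\ref{thm:per} proves the periodic rates measured there. For the Greville pattern the same theorem recovers the $L^2$ orders $p-1$ for odd $p$ and $p$ for even $p$. By Theorem~\ref{thm:symbol}(iii), Theorems~\ref{thm:LS} and~\ref{thm:square} apply to interior Greville points for every $A$.
\end{example}

\begin{example}[Quartic splines]
Let $p=4$ and $\sigma=\frac32-y$. The $3$-periodic quadratic splines are spanned by $1$, an odd spline $g_o$ and an even spline $g_e$ of mean zero. These two splines and the primitive $G$ of $g_o$ with mean zero are
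\[
\begin{array}{c|ccc}
&g_o&g_e&G\\\hline
0\le y\le\frac12&y&\frac58-\frac32y^2&\frac12y^2-\frac7{24}\\[2pt]
\frac12\le y\le\frac32&2\sigma-\frac32\sigma^2&\frac34\sigma^2-\frac12&\frac13-\sigma^2+\frac12\sigma^3
\end{array}
\]
Now put $\sigma=\frac32-a$. The condition $R''(a)=0$ gives
\[
R'=\beta_4-\frac{(1-\sigma)(2\sigma-1)}{6(4-3\sigma)}\,G .
\]
The condition $\mu_2=0$ says that $R'(a)g_e(0)=R'(0)g_e(a)$, which is
\[
200\sigma^5-240\sigma^4-219\sigma^3+412\sigma^2-234\sigma+72=0 .
\]
This equation has the root $\sigma=0.8465\ldots$, so $a_4\approx0.6535$. On a block $[0,3h]$ of three elements the points are approximately $0.8465h$, $1.5h$ and $2.1535h$. They give order $5$ in $L^2$, whereas the three midpoints give order $4$.
\end{example}

\section{Conclusion}\label{sec:concl}

For a stable periodic pattern, the $L^2$ order of isogeometric collocation is determined by the two numbers $\mu_1$ and $\mu_2$. Both vanish for the known pairs of odd degree and for the new triples of even degree. The Galerkin order is therefore attainable with one point per unknown for every $p\ge3$.

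Some cases are not settled here. The knots are uniform in the parameter domain. For low degrees and strongly non-diagonal tensors we have not proved that the symbol of the pairs and triples is nonsingular. The boundary points in Theorem~\ref{thm:square} are selected by a determinant criterion that depends on $\cL$ and $h$, and are not the tensor-product boundary points of \cite{MST}. We do not know whether the factors $\Lambda_s$ can be removed.

\end{document}
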